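\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbO}{{\mathbb O}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fa}{{\mathfrak a}}

\begin{document}

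\title{Subbundles of the tangent bundle of a Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic subbundles of the tangent bundle to projective space are
known: only the null correlation bundles occur. We treat all other complex
Grassmannians. For $2\le k\le n-2$ the tangent bundle of $\Gr(k,\bbC^n)$ has
no nontrivial algebraic subbundle unless $(k,n)=(2,4)$, where it has one of
rank two. We also find the ranks that occur on quadrics. The proofs rest on a
general theorem: the sections of any quotient of the tangent bundle of a
rational homogeneous space form a semisimple Lie algebra. The same method
shows that every corank one subbundle of the tangent bundle of a Fano manifold
is pulled back from a contact structure.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bbC$. Write $\Gr(k,V)$ for the Grassmannian
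of $k$-planes in a vector space $V$, and $\bbQ^m$ for the smooth quadric of
dimension $m$. A subbundle $D$ of a tangent bundle $T_X$ is always algebraic,
with locally free quotient. It need not be integrable. We call it
\emph{nontrivial} if $D\neq0$ and $D\ne T_X$.

A morphism $f\colon\Gr(k,V)\to\Gr(j,V)$ is \emph{nesting} if $U\subset f(U)$
for all $U$. It then defines a subbundle $\Hom(U,f(U)/U)$ of the tangent
bundle $\Hom(U,V/U)$. For $k=1$ every subbundle has this form. This is how De
Concini and Reichstein \cite{dcr} show that the only nontrivial subbundles of
$T_{\bbP^{n-1}}$ are the contact distributions given by symplectic forms on
$V$. For $2\le k\le \dim V-2$, subbundles are far more general than nesting
maps, since a subspace of $\Hom(U,V/U)$ need not single out any subspace of
$U$ or of $V/U$. The second example below shows that the difference is real.

\begin{example}\label{ex1}
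Let $\bbO$ be the complex octonions and let $x\neq0$ have norm zero. Then
$x\bbO$ is a totally isotropic $4$-plane containing $x$. This gives a subbundle
$\Hom(\bbC x,x\bbO/\bbC x)$ of rank $3$ in $T_{\bbQ^6}$. If $x$ lies in the
space $\bbO_0$ of imaginary octonions, then
$\Lambda_x=\{v\in\bbO_0\mid xv=0\}$ is a totally isotropic $3$-plane containing
$x$. This gives a subbundle of rank $2$ in $T_{\bbQ^5}$, a twist of the Cayley
bundle of \cite{ott}. Its orthogonal complement has rank $3$. \qed
\end{example}

\begin{example}\label{ex2}
Fix a non-isotropic vector $s\in\bbO_0$. The quadric in $\bbP(s^\perp)$ is
$\bbQ^4\cong\Gr(2,\bbC^4)$. Since $\Lambda_x$ is totally isotropic, it does not
contain $s$. So for $x\in s^\perp$ the orthogonal projection
$\bbO_0\to s^\perp$ maps $\Lambda_x$ onto a $3$-plane $\Lambda'_x$ with
$x\in\Lambda'_x\subset x^\perp$. Thus $\Hom(\bbC x,\Lambda'_x/\bbC x)$ is a
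subbundle of rank $2$ in the tangent bundle of $\Gr(2,\bbC^4)$. \qed
\end{example}

Our main results say that no other Grassmannian with $2\le k\le n-2$, and no
other quadric of dimension at least $3$, carries a nontrivial subbundle.

\begin{thm}\label{thmA}
Suppose $2\le k\le n-2$. The tangent bundle of $\Gr(k,\bbC^n)$ has a
nontrivial subbundle of rank $r$ if and only if $(k,n)=(2,4)$ and $r=2$.
\end{thm}

\begin{thm}\label{thmB}
Suppose $m\ge3$. The tangent bundle of $\bbQ^m$ has a nontrivial subbundle of
rank $r$ if and only if $(m,r)$ is $(4,2)$, $(5,2)$, $(5,3)$ or $(6,3)$.
\end{thm}

Both rest on the following statement, which holds for every rational
homogeneous space. No invariance is assumed of the bundle $Q$.

\begin{thm}\label{thmC}
Let $X=G/P$, with $G$ semisimple and $P$ parabolic, and let $Q\neq0$ be a
quotient bundle of $T_X$. Then
\[ Y=\Spec\ \bigoplus_{i\ge0}H^0(X,S^iQ) \]
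is a symplectic variety in the sense of \cite{bea2}. The Poisson bracket makes
$\fh=H^0(X,Q)$ a semisimple Lie algebra, and $Y\to\fh^*$ is a finite map onto
the closure of a nilpotent orbit.
\end{thm}

In corank one the method does not need homogeneity. Recall that a $1$-form
$\theta$ with values in a line bundle, on a manifold of dimension $2m+1\ge1$,
is a \emph{contact form} if $\theta\wedge(d\theta)^m$ has no zeros.

\begin{thm}\label{thmD}
Let $X$ be a Fano manifold and let $\theta\in H^0(X,\Omega^1_X\otimes L)$ be
nowhere zero. Then $L$ is semiample. Let $f\colon X\to X_0$ be the associated
morphism with connected fibres onto a normal variety. Then $\dim X_0$ is odd,
and $\theta$ is the pull-back of a contact form on the smooth locus of $X_0$.
\end{thm}

The case of projective space goes back to Bott \cite{bott}, Roan \cite{roan}
and Glover, Homer and Stong \cite{ghs}. It is proved in every characteristic in
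\cite{dcr}. Nesting maps of Grassmannians are classified in \cite{stong} and
\cite{dcr}, and those of all flag varieties of classical type by Mu\~noz,
Occhetta and Sol\'a Conde \cite{mos}. Their examples all come from a proper
subgroup of the automorphism group that acts transitively. There is no such
subgroup for $\bbQ^4$, so Example~\ref{ex2} breaks this pattern. We have not
found it in the literature. For integrable $\theta$, Theorem~\ref{thmD} is a
special case of a theorem of Druel \cite{druel}. The link between contact forms
and nilpotent orbits is as in Beauville \cite{bea1}, and our proof of
semisimplicity adapts an argument of Namikawa \cite{nam}.

The arguments of \cite{dcr} and \cite{mos} factor the Chern polynomial of a
bundle whose rank is small compared with the degrees of the relations in
cohomology. The rank of $T_X$ is $\dim X$, and we proceed differently.
Theorem~\ref{thmC} provides many conics in the cone of nilpotent matrices swept
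out by $Q^*$. Such a conic is a rational function of its tangent vector, and
the poles of this function control $Q^*$. The method is restricted to
characteristic zero. We do not classify subbundles on the remaining spaces
$G/P$.

\section{A vanishing lemma}\label{sect.van}

Let $M$ be a projective manifold, $L$ a line bundle, and
$\theta\in H^0(M,\Omega^1_M\otimes L)$ nowhere zero. The restriction of
$d\theta$ to $\ker\theta$ is a well defined $L$-valued skew form $\omega$, the
\emph{Levi form}. For $x\in M$, trivialize $L$ near $x$. Let
$\Sigma_x\subset T^*_xM$ be the space of covectors whose restriction to
$\ker\theta_x$ equals $\omega(w,\cdot)$ for some $w\in\ker\theta_x$. Thus
$\dim\Sigma_x=\operatorname{rank}\omega_x+1$.

The next lemma is a pointwise form of the vanishing theorem of Bott
\cite{bott}, which Martinet \cite{mar} extended to non-integrable Pfaffian
systems.

\begin{lem}\label{lem.bott}
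A nonzero multiple of $c_1(L)\in H^{1,1}(M)$ is represented by a
$\bar\partial$-closed form $F$ with $F_x\in\Sigma_x\otimes\overline{T^*_xM}$
for all $x\in M$.
\end{lem}

\begin{proof}
Choose a smooth section $\rho$ of $T_M\otimes L^{-1}$ with $\theta(\rho)=1$.
Choose a connection on $L$, given in holomorphic frames by $(1,0)$-forms
$\gamma$, and put $\Omega=d\theta+\gamma\wedge\theta$. Replacing $\gamma$ by
$\gamma+\iota_\rho\Omega$, we may assume $\iota_\rho\Omega=0$. Then
$\iota_w\Omega\in\Sigma_x$ for every $w\in T_xM$. Put $F=\bar\partial\gamma$.

Let $\bar v$ be a vector of type $(0,1)$ and let $\beta=\iota_{\bar v}F$.
Differentiating in holomorphic frames gives $\bar v\Omega=\beta\wedge\theta$.
So differentiating $\iota_\rho\Omega=0$ gives
\[ \beta=\iota_{\bar v\rho}\Omega+\beta(\rho)\,\theta\in\Sigma_x . \qedhere \]
\end{proof}

We will use the following standard fact. If $g\colon M'\to M''$ is a proper
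surjective morphism of smooth varieties, then a rational $1$-form on $M''$ is
regular as soon as its pull-back is regular.

\begin{prop}\label{prop.contact}
Let $f\colon M\to M_0$ be a surjective morphism onto a normal projective
variety, and suppose $L=f^*L_0$ with $L_0$ ample. Suppose $\theta$ is the
pull-back of a rational $L_0$-valued form $\theta_0$. Then $\dim M_0$ is odd
and $\theta_0$ is a contact form on the smooth locus of $M_0$.
\end{prop}

\begin{proof}
On the smooth locus, $\theta_0$ is regular by the fact above, and it is nowhere
zero because $\theta$ is. Let $S\subset M$ be an irreducible subvariety with
$\dim f(S)=s$, and let $\kappa$ be a K\"ahler form. Then
$\int_SF^s\wedge\kappa^{\dim S-s}\neq0$. By Lemma~\ref{lem.bott}, the rank of
$\omega$ at a general point of $S$ is at least $s-1$. The same bound holds for
the Levi form of $\theta_0$ at the image point, if that point is smooth.

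Put $m=\dim M_0$. Taking $S=M$ shows that the Levi form of $\theta_0$ is
generically nondegenerate, so $m$ is odd. Now let $f(S)$ be any prime divisor.
At its general point the Levi form has even rank at least $m-2$, hence rank
$m-1$. So $\theta_0\wedge(d\theta_0)^{(m-1)/2}$ vanishes on no divisor of the
smooth locus, and hence nowhere on it.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sect.C}

We fix notation for this and the next three sections. Let $X=G/P$ have
dimension $N$. Let $D\subset T_X$ be a subbundle of rank $r<N$, and let
$Q=T_X/D$, of rank $q=N-r$. Let $Z\subset T^*X$ be the total space of $Q^*$,
with fibres $Z_x$.

The moment map $\mu\colon T^*X\to\fg^*\cong\fg$ is proper, is linear and
injective on each fibre, and takes nilpotent values. Put $W=\mu(Z)$. The Stein
factorization of $\mu|_Z$ is
\[ Z\xrightarrow{\ \pi\ }Y\xrightarrow{\ \nu\ }W , \]
where $Y=\Spec R$ and $R=\bigoplus H^0(X,S^iQ)$. Let $\bbP(Z)$ be the bundle of
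lines in $Z$, and let $L$ be the pull-back to $\bbP(Z)$ of
$\cO_{\bbP(\fg^*)}(1)$.

Let $\theta$ be the tautological $1$-form on $T^*X$. Since $Z\to X$ is a
submersion, $\theta|_Z$ has no zeros off the zero section. It therefore defines
a nowhere zero $L$-valued form on $\bbP(Z)$.

\begin{lem}\label{lem.sympl}
The form $\theta|_Z$ is the pull-back of a $1$-form $\theta_Y$ on
$Y_{\rm reg}$. The form $d\theta_Y$ is symplectic, and $\theta_Y$ extends to
every resolution of $Y$.
\end{lem}

\begin{proof}
Let $O$ be the nilpotent orbit that contains a general point of $W$. It carries
the $1$-form $\theta_O(\xi\cdot A)=\langle A,\xi\rangle$, where $A\in O$ and
$\xi\in\fg$. Take a $G\times\bbC^*$-equivariant resolution of
$\mu^{-1}(O)_{\rm red}$. On it the form $\theta-\mu^*\theta_O$ vanishes along
the $G$-orbits.

This form also vanishes on the fibre over $A\in O$, which is smooth and
projective. Indeed, by the Jacobson--Morozov theorem, $A$ is fixed by a
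one-parameter subgroup of $G\times\bbC^*$ for which $\theta$ has nonzero
weight. But a connected group acts trivially on the holomorphic forms of a
projective manifold. Hence $\theta=\mu^*\theta_O$ on the resolution. Restricting
to a subvariety that dominates $Z$, we see that $\theta|_Z$ is the pull-back of
a rational form $\theta_Y$.

Since $\theta$ is regular on $Z$ and $\pi$ is proper, $\theta_Y$ is regular on
every resolution of $Y$. Proposition~\ref{prop.contact}, applied to
$\bbP(Z)\to\operatorname{Proj}R$, shows that $d\theta_Y$ is symplectic.
\end{proof}

Let $H$ be the identity component of the algebraic group of graded
automorphisms of $R$ that preserve $\theta_Y$. Since $\theta_Y$ has weight one,
the map $v\mapsto\theta_Y(v)$ identifies the Lie algebra of $H$ with
$\fh=R_1$. Its inverse sends a function to its Hamiltonian vector field. The
map $\psi\colon Y\to\fh^*$ is $H$-equivariant. It is finite, because $\nu$ is
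the composite of $\psi$ with a linear map $\fh^*\to\fg^*$. So the differentials
of the elements of $\fh$ span the cotangent space of $Y$ at a general point.
Hence $H$ has an open orbit in $Y$, and an open orbit $O_H$ in $\psi(Y)$.

We claim that
\begin{equation}\label{e.stab}
y\in\psi(Y),\quad h\in\fh,\quad h\cdot y=0\quad\Longrightarrow\quad y(h)=0 .
\end{equation}
To see this, take an $H$-equivariant projective resolution of $Y$. The Zariski
closure of $\exp(\bbC h)$ is connected and commutative, so it has a fixed point
in the fibre over $y$. At that point the vector field of $h$ vanishes. Hence so
does its contraction with $\theta_Y$, which is the function $h$.

Let $y\in O_H$ be general. Since $\psi(Y)$ is a cone, $h\cdot y=y$ for some
$h\in\fh$, and we may replace $h$ by its semisimple part. Suppose $\fh$ has an
abelian ideal $\fa\ne0$. Then $y|_\fa\neq0$. As $y$ kills every eigenspace of
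$\ad h$ with eigenvalue other than $-1$, there is $u\in\fa$ with $[h,u]=-u$ and
$y(u)\ne0$.

Since $(\ad u)^2=0$, the closed cone $\psi(Y)$ contains $y+t\,u\cdot y$ for all
$t$. So it contains $y'=u\cdot y$. But $h\cdot y'=0$ and
$y'(h)=-y(u)\neq0$, contradicting \eqref{e.stab}. Thus $\fh$ is semisimple. The
equation $h\cdot y=y$ now shows that $O_H$ is nilpotent. This proves
Theorem~\ref{thmC}. \qed

\medskip
We record two consequences. The curves in the first are the twistor lines of
the orbit $O_H$; cf.\ \cite{swann}.

\begin{lem}\label{lem.conic}
Let $y\in Y$ and $v\in T_yY$ be general. There is a morphism
$\gamma\colon\bbC^2\setminus0\to Y$, homogeneous of degree $2$, such that the
curve $t\mapsto\gamma(1,t)$ passes through $y$ at $t=0$ with velocity $v$.
\end{lem}

\begin{proof}
The cover $\psi^{-1}(O_H)\to O_H$ is finite \'etale and $\bbC^2\setminus0$ is
simply connected. So it suffices to construct $\gamma$ in $O_H\subset\fh$.

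Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in O_H$, and consider the
conic $c=s^2e-st\,h-t^2f$ in $\bbP(O_H)$. The pull-back of $T_{\bbP(O_H)}$ to
$\bbP^1$ is a quotient of the image of
$\ad c\colon\fh\otimes\cO\to\fh\otimes\cO(2)$. An irreducible summand
$S^i\bbC^2$ of $\fh$ contributes
\[ (S^i\bbC^2\otimes\cO)/\cO(-i)\cong\cO(1)^{\oplus i} \]
to this image. So the pull-back is ample, and its twist by $\cO(-2)$ has no
$H^1$. Hence the deformations of $c$ realize a general $1$-jet in $\bbP(O_H)$.
Finally, replacing $\gamma(s,t)$ by $\gamma(s+at,t)$ changes the velocity by an
arbitrary multiple of the radial vector.
\end{proof}

\begin{lem}\label{lem.cl}
Suppose $\Pic X=\bbZ\cdot\cO(1)$ and $r>0$. Write $\det D=\cO(d)$.

\smallskip
(a) Suppose $\pi$ is birational. Then $r$ is even, and there is a nonzero
section $\Pf$ of $L^{r/2}\otimes\cO(-d)$ on $\bbP(Z)$ whose zero divisor on $Z$
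is a canonical divisor contracted by $\pi$. Moreover, $\pi$ contracts exactly
one prime divisor.

\smallskip
(b) In all cases, the class group of $Y$ is torsion. The same holds for the
normalization of any open subset of $W$.
\end{lem}

\begin{proof}
(a) The canonical bundle of $Z$ is the pull-back of $\cO(-d)$. The top power of
$d\theta$ is a nonzero section $\Pf$ of it, of degree $(N+q)/2-q=r/2$ along the
fibres. Its divisor is nonzero because $r>0$, and is contracted by
Lemma~\ref{lem.sympl}. The units of $R$ are constant, so the contracted prime
divisors are linearly independent in $\Pic Z\cong\bbZ$. Hence there is exactly
one.

\smallskip
(b) If $\pi$ is birational, (a) shows that $\Cl Y$ is finite. Otherwise, let
$\Delta\subset Y$ be a prime divisor and choose a prime divisor
$\Delta'\subset Z$ mapping onto it. Then $\Delta'$ misses the general fibre of
$\pi$, which is a positive dimensional complete subvariety of $X$. So $\Delta'$
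is the divisor of an element of $R$, and a multiple of $\Delta$ is principal.
The last assertion follows because $\nu$ is finite and surjective.
\end{proof}

\section{Conics of square-zero matrices}\label{sect.conics}

Let $\dim V=n$, and let $O_j\subset\End V$ be the set of matrices of square
zero and rank $j\ge1$. For $A\in O_j$ put
\[ J(A)=\{C\in\End V\mid \im C\subset\im A,\ \ker C\supset\ker A\}. \]
Choose a decomposition $V=V_+\oplus V_0\oplus V_-$ with $V_+=\im A$ and
$V_+\oplus V_0=\ker A$. Identify $V_-$ and $V_+$ with $\bbC^j$ so that $A$
induces the identity. The tangent space $T_AO_j$ consists of the block matrices
\begin{equation}\label{e.B}
B=\begin{pmatrix}-y&b&c\\0&0&a\\0&0&y\end{pmatrix},
\end{equation}
and $J(A)\cong\End\bbC^j$ is the upper right corner.

\begin{lem}\label{lem.formula}
Suppose the eigenvalues of $y$ satisfy $y_\alpha+y_\beta\neq0$ for all $\alpha$
and $\beta$, including $\alpha=\beta$. Let $g$ be the unique solution of
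\begin{equation}\label{e.syl}
yg+gy=ba+cy .
\end{equation}
Then there is exactly one matrix $A_2=A_2(B)$ such that $A+tB+t^2A_2$ lies in
$\overline{O_j}$ for all $t$. It is given by
\begin{equation}\label{e.conic}
s^2A+stB+t^2A_2=
\begin{pmatrix}s+tg\\ ta\\ ty\end{pmatrix}
\begin{pmatrix}-ty&tb&s+t(c-g)\end{pmatrix}.
\end{equation}
For $(s,t)\ne0$, both factors in \eqref{e.conic} have rank $j$.
\end{lem}

\begin{proof}
The product of the two factors in the opposite order is $t^2(ba+cy-yg-gy)=0$.
Both have rank $j$ because $y$ is invertible. This proves existence.

Let $A_2+\Delta$ be another solution. Two curves in $O_j$ with the same $1$-jet
have second derivatives that differ by a tangent vector. So $\Delta$ has the
form \eqref{e.B}, with blocks $y',a',b',c'$. The coefficient of $t^3$ in the
square of the conic gives $B\Delta+\Delta B=0$. Its blocks $(3,3)$, $(1,2)$ and
$(2,3)$ give $y'=0$, $b'=0$ and $a'=0$, in this order. The block $(3,3)$ of the
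equation $(A_2+\Delta)^2=0$ is then $y^2c'=0$. So $\Delta=0$.
\end{proof}

Now let $X=\Gr(k,V)$ with $2k\le n$. We have
\[ T^*_UX=\{A\in\End V\mid \im A\subset U\subset\ker A\}, \]
and $\mu$ is the inclusion into $\End V$. Let $(U,A)$ be a general point of
$Z$, and let $j\le k$ be the rank of $A$. Then $W\subset\overline{O_j}$, and
$W$ is smooth at $A$. Write $U=V_+\oplus U_0$ with $U_0=U\cap V_0$.

Let $(\dot U,B)$ be tangent to $Z$ at $(U,A)$, where $\dot U\in\Hom(U,V/U)$.
Differentiating $\im A\subset U\subset\ker A$ shows that $y$, $a\bmod U_0$ and
$b|_{U_0}$ are, up to sign, three of the four blocks of $\dot U$. Since
$Z\to X$ is a submersion,
\begin{equation}\label{e.onto}
\text{the map } B\mapsto\bigl(y,\ a\bmod U_0,\ b|_{U_0}\bigr)
\text{ is surjective on } T_AW .
\end{equation}
The linear space $Z_U$ is contained in $T_AW$ and lies in the kernel of this
map.

In particular, Lemma~\ref{lem.formula} applies to a general $B\in T_AW$. By
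Lemma~\ref{lem.conic} and uniqueness, the conic \eqref{e.conic} lies in $W$.
Therefore $A_2(B)\bmod T_AW$ is the value at $B$ of the second fundamental form
of $W$ in $\End V$, up to a constant factor. We conclude:
\begin{equation}\label{e.poly}
\text{the rational map } T_AW\ni B\mapsto A_2(B)\bmod T_AW
\text{ has no poles.}
\end{equation}
On the other hand, $g$ has simple poles where $y_\alpha+y_\beta=0$. The block
$(1,3)$ of $A_2$ is $gc-g^2$, and the other blocks have degree at most one in
$g$. So the coefficient of the double pole of $A_2$ is minus the square of the
residue of $g$, placed in $J(A)$. By \eqref{e.poly} it must lie in $T_AW$.

\begin{prop}\label{prop.res}
Suppose $J(A)\not\subset T_AW$. Then

\smallskip
(a) $Z_U\subset J(A)$;

\smallskip
(b) if $n=2j$ and $j\ge3$, then $q=1$.
\end{prop}

\begin{proof}
By \eqref{e.onto}, the two hypersurfaces of $T_AW$ considered below are
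irreducible. Near a general point of either one, $y$ has distinct eigenvalues
$y_\alpha$, with rank one spectral projectors $p_\alpha$. These depend
holomorphically on $y$, and
\[ g=\sum_{\alpha,\beta}\frac{p_\alpha(ba+cy)p_\beta}{y_\alpha+y_\beta}. \]

(a) Consider the hypersurface $\det y=0$, with local equation $y_1=0$. The
residue of $g$ is $\frac12\tr(p_1ba)\,p_1$. So $\tr(p_1ba)^2\,p_1\in T_AW$ at a
general point of the hypersurface. Any dense set of rank one idempotents spans
$J(A)$. Since $J(A)\not\subset T_AW$, it follows that $\tr(p_1ba)=0$ whenever
$y$ is a general singular matrix.

Let $\zeta\in Z_U$ have blocks $a_\zeta,b_\zeta,c_\zeta$. Then $a_\zeta$ takes
values in $U_0$, and $b_\zeta$ kills $U_0$. Replacing $B$ by $B+\zeta$ does not
change $y$, so
\[ \tr(p_1b\,a_\zeta)+\tr(p_1b_\zeta\,a)=0 . \]
The first term depends only on $b|_{U_0}$ and the second only on
$a\bmod U_0$. By \eqref{e.onto} these can be chosen freely, with $y$ fixed.
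Hence $a_\zeta p_1=0$ and $p_1b_\zeta=0$. As $p_1$ is general, $a_\zeta=0$ and
$b_\zeta=0$. That is, $\zeta\in J(A)$.

\smallskip
(b) Here $V_0=0$. Consider the hypersurface
$\prod_{\alpha<\beta}(y_\alpha+y_\beta)=0$, with local equation $y_1+y_2=0$.
The residue of $g$ is $y_2\,p_1cp_2+y_1\,p_2cp_1$. Its square is
\[ y_1y_2\,\tr(p_1cp_2c)\,(p_1+p_2). \]
For $j\ge3$, any dense set of rank two idempotents spans $J(A)$. So
$\tr(p_1cp_2c)=0$ on the hypersurface.

Replace $B$ by $B+t\zeta$ with $\zeta\in Z_U$, and take the coefficient of
$t^2$. We find that the product of the entries $(1,2)$ and $(2,1)$ of $c_\zeta$
vanishes in a general basis of $\bbC^j$. Then one of these two entries vanishes
in every basis, so $c_\zeta$ is scalar. Thus $Z_U=\bbC A$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}

Existence is Example~\ref{ex2}. For the converse, let $D$ be a nontrivial
subbundle. By duality we may assume $2\le k\le n/2$. We keep the notation of
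Section~\ref{sect.conics}.

\begin{lem}\label{lem.J}
For general $(U,A)\in Z$ we have $Z_U\subset J(A)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop.res}(a) we may assume that $J(A)\subset T_AW$ for
general $A\in W$. Let $\tau$ send $A\in O_j$ to the flag
$(I,K)=(\im A,\ker A)$. The fibre of $\tau$ is the open set of isomorphisms in
$J(A)=\Hom(V/K,I)$. By our assumption, $W\cap O_j=\tau^{-1}(\Gamma)$ for an
irreducible closed subvariety $\Gamma$ of the flag variety.

Let $\Gamma'$ be the normalization of $\Gamma$. The normalization of
$W\cap O_j$ is the complement of the prime divisor $\det=0$ in the vector
bundle $\Hom(V/K,I)$ over $\Gamma'$. Its class group is therefore the quotient
of $\Cl\Gamma'$ by the ample class $\det I^*\otimes\det(V/K)$. This quotient is
torsion, by Lemma~\ref{lem.cl}(b). So a positive power of $\det I^*$ is a power
of an ample class. The projection $\Gamma\to\Gr(j,V)$ is not constant, since a
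general $k$-plane contains some $I$. It follows that $\det I^*$ is ample and
that this projection is finite. Hence $\dim\Gamma\le j(n-j)$.

The variety of triples $I\subset U\subset K$ with $(I,K)\in\Gamma$ is
irreducible and dominates $X$. Its dimension is at most
\[ j(n-j)+(k-j)(n-k-j)=k(n-k)=\dim X . \]
So only finitely many flags of $\Gamma$ occur for a general $U$. Since $Z_U$ is
irreducible, its elements of rank $j$ all have the same image and kernel.
\end{proof}

Thus $I$ and $K$ depend only on $U$. They define rational maps from $X$ to
Grassmannians, regular outside a subset of codimension two. These maps are not
constant, because $0\neq I\subset U\subset K\neq V$. Write
\[ \det I^*=\cO(\alpha),\qquad \det(V/K)=\cO(\beta),\qquad \alpha,\beta\ge1 . \]
Let $Z^\circ\subset Z$ be the open set of matrices of rank $j$.

\begin{lem}\label{lem.deg}
We have $j=k$ and $\beta=1$, and $\pi$ maps $Z^\circ$ isomorphically onto
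$\nu^{-1}(O_j)$. There is a map $C\colon\bbP^1\to\bbP(Z^\circ)$ on which $L$
has degree $2$ and $\cO(1)$ has degree $k$.
\end{lem}

\begin{proof}
On $\bbP(Z^\circ)$, the line bundle $\det(\im A)^*$ agrees with the pull-back
of $\cO(\alpha)$ outside codimension two, hence everywhere. In the same way
$\det(V/\ker A)$ is the pull-back of $\cO(\beta)$. So the ample bundle
$\cO(\alpha)$ is trivial on the fibres of $Z^\circ\to O_j$, and these fibres
are finite. As $\pi$ is proper with connected fibres and $Y$ is normal, $\pi$
is an isomorphism over $\nu^{-1}(O_j)$.

Take a general $\gamma$ as in Lemma~\ref{lem.conic}. Then $\nu\circ\gamma$ is
the conic \eqref{e.conic}, which has rank $j$ everywhere. So $\gamma$ lifts to
$Z^\circ$ and defines $C$, with $L\cdot C=2$. Let $e$ be the degree of $\cO(1)$
on $C$. By \eqref{e.conic}, along $C$ we have $\im A\cong\cO(-1)^{\oplus j}$
and $V/\ker A\cong\cO(1)^{\oplus j}$. Therefore $\alpha e=\beta e=j$.

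The image of $C$ in $X$ has a general tangent vector $\dot U\in\Hom(U,V/U)$ at
$t=0$, and this is injective because $2k\le n$. A trivial summand of $U|_C$
would be a constant line in $V$, and would be killed by $\dot U$. So all $k$
summands of $U|_C$ have negative degree, and $e\ge k\ge j$. Hence $e=j=k$ and
$\beta=1$.
\end{proof}

\begin{lem}\label{lem.2k}
We have $n=2k$.
\end{lem}

\begin{proof}
Since $\beta=1$, the line $\det(V/K)^*\subset\Lambda^k(V/U)^*$ defines a
nonzero section of $\Lambda^k(V/U)^*\otimes\cO(1)$. By the Borel--Weil theorem,
this section is given by contracting a form $\varphi\in\Lambda^{2k}V^*$ with
$\Lambda^kU$. So all contractions of $\varphi$ with $k$ vectors are
decomposable. An exterior form is decomposable if, for one fixed $k\ge2$, all
its contractions of degree $k$ are decomposable \cite{em}. Thus $\varphi$ is
decomposable, and its kernel has dimension $n-2k$.

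Suppose $v\neq0$ lies in this kernel. Then $v\in K$ for general $U$, so every
element of $Z$ kills $v$. Choose a $k$-plane $U=U'\oplus\bbC v$ and any vector
$w\in V$, and put $U_t=U'\oplus\bbC(v+tw)$ for small $t$. Because $Z$ is a
vector bundle, every $A\in Z_U$ extends to a family $A_t\in Z_{U_t}$. Now $A_t$
kills both $v$ and $v+tw$, so $A_tw=0$ for $t\ne0$. In the limit $Aw=0$. Thus
$Z_U=0$, contradicting $D\ne T_X$.
\end{proof}

We can now finish the proof. We have $n=2k=2j$, so $J(A)=T^*_UX$, and the block
$y$ of a tangent vector is $\dot U$. Hence $J(A)\cap T_AW=Z_U$. Since $D\neq0$,
this shows that $J(A)\not\subset T_AW$.

If $k\ge3$, Proposition~\ref{prop.res}(b) gives $q=1$. Then $\bbP(Z)=X$ and
$L=\cO(l)$ for an integer $l$. Taking degrees on $C$ gives $lk=2$, which is
absurd. So $(k,n)=(2,4)$. By Lemmas~\ref{lem.deg} and~\ref{lem.cl}(a), $r$ is
even, so $r=2$. \qed

\section{Proof of Theorem~\ref{thmB}}

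Existence follows from Examples~\ref{ex1} and~\ref{ex2}. Let $D$ be a
nontrivial subbundle of the tangent bundle of $X=\bbQ^m\subset\bbP(V)$. The
conformal structure identifies $Z$ with a twist of the orthogonal complement
$D^\perp\subset T_X$. It also gives a quadratic form on $Z$, that is, a section
$\delta$ of $L^2\otimes\cO(-2)$.

A covector at $x$ is represented by $z\in x^\perp/x$, and $\mu$ sends it to
$x\wedge z\in\Lambda^2V$. The fibre of $\mu$ through this covector is a point
if $z$ is not isotropic. It is a line in $X$ if $z\neq0$ is isotropic.

\begin{lem}\label{lem.quad}
If $D^\perp$ is not totally isotropic, then $r=2$ and $m\in\{4,5\}$.
\end{lem}

\begin{proof}
Here $\delta\neq0$, so $\pi$ is birational and Lemma~\ref{lem.cl}(a) applies.

Suppose first that $q=1$, say $Q=\cO(l)$. Then $l>0$, and $\pi$ contracts only
the zero section. So $\Pf$ has no zeros on $\bbP(Z)=X$, which gives
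$(m-1)l/2=d=m-l$. This says $l=2m/(m+1)$, which is not an integer.

So $q\geq2$. Let $E\subset Z$ be the contracted prime divisor. It is not the
zero section, so a general fibre of $\pi|_E$ is a line $\ell$. The divisor of
$\Pf$ is $aE$ for some $a\ge1$. Cut $Y$ by $\dim Y-2$ general hyperplanes. The
preimage in $Z$ is a smooth surface, on which $E$ cuts out disjoint lines.
Adjunction gives $-2=(a+1)\,E\cdot\ell$. Hence $a=1$ and $E\cdot\ell=-1$.

Write $\delta=\Pf^{\,b}\delta'$, where $\delta'$ does not vanish on $E$. The
degree of $\delta'$ on $\ell$ is $b-2$, and its degree along the fibres of
$\bbP(Z)\to X$ is $2-br/2$. Both are nonnegative, and $r$ is positive and even.
So $b=r=2$, and $\delta$ is a constant multiple of the square of a linear form.
The quadratic form on $D^\perp$ thus has rank at most one. Its radical is
$D\cap D^\perp$, so $q-1\le r=2$. Therefore $m=r+q\in\{4,5\}$.
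\end{proof}

Applying the lemma to both $D$ and $D^\perp$ gives the pairs $(4,2)$, $(5,2)$
and $(5,3)$, unless both bundles are totally isotropic. In that case
$D=D^\perp$ and $m=2r$. Then $D$ assigns to each point of $\bbQ^{2r}$ a maximal
linear subspace through it. This is a nesting of type $(D_{r+1};1,r+1)$. By the
main theorem of \cite{mos}, the only nestings of classical type are, up to
diagram automorphisms, $(A_{2i-1};1,2i-1)$, $(B_3;1,3)$, and $(D_i;i-1,i)$ with
$i\ge4$. Hence $r=3$. \qed

\section{Appendix: Proof of Theorem~\ref{thmD}}

We first show that $L$ is nef. If not, $L$ is negative on an extremal ray of
$X$. Let $g$ be the contraction of this ray. Let $E$ be a component of maximal
dimension of its exceptional locus, with $E=X$ if $g$ is of fibre type. Let $S$
be a component of the fibre of $g$ through a general point of $E$, chosen to
contain that point. We use two known facts. The variety $E$ is covered by
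rational curves contracted by $g$ \cite{kaw}, and
\[ \dim E+\dim S\ge\dim X \]
by the Ionescu--Wi\'sniewski inequality \cite{wis}.

On a resolution of $E$, a general one of these curves is free, and $L$ has
negative degree on it. So $\theta$ restricts to zero on $E$. Hence, at a smooth
point $x$ of $E$, the space $T_xE$ lies in $\ker\theta$ and is isotropic for
the Levi form. If $x$ is also a smooth point of $S$, then the image of
$\Sigma_x$ in $T^*_xS$ is a quotient of $\ker\theta_x/T_xE$. Its dimension is
at most
\[ \dim X-1-\dim E<\dim S . \]
By Lemma~\ref{lem.bott}, $L^{\dim S}\cdot S=0$. This is impossible, since
$L^{-1}$ is ample on $S$.

So $L$ is nef. By the base point free theorem, $L=f^*L_0$ for a morphism
$f\colon X\to X_0$ with connected fibres onto a normal variety and an ample
line bundle $L_0$. A general fibre of $f$ is a Fano manifold or a point. It has
no holomorphic $1$-forms, and $L$ is trivial on it, so $\theta$ restricts to
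zero on it. Over a dense open subset of $X_0$, therefore, $\theta$ is a section
of $f^*(\Omega^1_{X_0}\otimes L_0)$, and it descends to $X_0$.
Proposition~\ref{prop.contact} completes the proof. \qed

\end{document}
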